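\documentclass[11pt,english]{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\comp}[1]{\overline{#1}}
\DeclareMathOperator{\cost}{cost}

\title{The connected matchings method with a constant loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
{\L}uczak's method, as refined by Letzter, turns Ramsey results about connected matchings into results about cycles of comparable lengths, at the price of $o(n)$ additional vertices. We show that a constant number of additional vertices suffices, and that the lengths need not be comparable. The constant depends only on the number of colours and on the number of parts of the ground graph, and it cannot be removed.

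It follows that for every $k$ there is a rational number $\rho_k$ such that the $k$-colour Ramsey numbers of the path $P_n$ and of the even cycle $C_n$ are $\rho_k n+O_k(1)$. The proof does not use the regularity lemma.
\end{abstract}

\section{Introduction}

For graphs $H_1,\ldots,H_k$, the \emph{Ramsey number} $r(H_1,\ldots,H_k)$ is the least $N$ such that every $k$-colouring of the edges of $K_N$ has an $\ell$-coloured copy of $H_\ell$ for some $\ell\in[k]$. We write $r_k(H)$ when all the graphs equal $H$. Gerencs\'er and Gy\'arf\'as \cite{gg} determined $r_2(P_n)$. For large even $n$, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{grss} proved that $r_3(P_n)=2n-2$, and Benevides and Skokan \cite{bs} that $r_3(C_n)=2n$. Long odd cycles were settled for every $k$ by Jenssen and Skokan \cite{js}. For $k\ge4$ and even $n$, the best known bounds are
\[
(k-1)n-O_k(1)\le r_k(C_n)\le (k-1/2)n+o(n),
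\]
due to Yongqi, Yuansheng, Feng and Bingxi \cite{yongqi} and to Knierim and Su \cite{ks}, respectively.

A matching is \emph{connected} if it lies in a single component. Most of the upper bounds above rest on a method of {\L}uczak \cite{luczak} (see also Figaj and {\L}uczak \cite{fl}), which uses the regularity lemma to obtain long cycles from connected matchings in almost complete graphs. Letzter \cite{letzter} proved that it is enough to consider complete graphs. In particular, if every $k$-colouring of a complete graph on $(\alpha+o(1))n$ vertices has a monochromatic connected matching on $n$ vertices, then $r_k(C_n)\le(\alpha+o(1))n$ for even $n$.

This reduction loses $o(n)$ vertices even when the matching problem has been solved exactly. Sharper results have required a separate stability analysis for each problem. We show that the loss is always bounded. The following is the simplest case of our main result, Theorem~\ref{thm:main}.

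\begin{cor}\label{cor:symmetric}
For every $k$ there is a constant $D$ such that the following holds for all $N$ and all even $n\ge4$. If every $k$-colouring of $K_N$ has a monochromatic connected matching on at least $n$ vertices, then $r_k(C_n)\le N+D$.
\end{cor}

This is best possible up to the value of $D$. Indeed, for even $n$ the path $P_n$ contains a connected matching on $n$ vertices, so the results of \cite{grss,bs} quoted above show that $D\ge2$ for $k=3$, even if $n$ is assumed to be large.

The proof also describes the Ramsey numbers by finitely many linear programmes, which gives the next statement.

\begin{cor}\label{cor:rational}
For every $k$ there is a computable rational number $\rho_k$ such that $r_k(P_n)=\rho_kn+O_k(1)$ for all $n$, and $r_k(C_n)=\rho_kn+O_k(1)$ for all even $n$.
\end{cor}

Thus every asymptotic bound on these numbers holds with a constant error term. For example, $r_k(C_n)\le(k-1/2)n+O_k(1)$ for $k\ge4$ and even $n$. We do not determine $\rho_k$ for $k\ge4$.

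\subsection{Cycles of different lengths}

A \emph{$2$-matching} is a union of vertex-disjoint edges and odd cycles. Its \emph{order} is its number of vertices, and it is \emph{connected} if it lies in one component. Let $r^*(n_1,\ldots,n_k)$ be the least $N$ such that every $k$-colouring of $K_N$ has, for some $\ell$, an $\ell$-coloured connected $2$-matching of order at least $n_\ell$, whose component is non-bipartite if $n_\ell$ is odd. Clearly $r^*(n_1,\ldots,n_k)\le r(C_{n_1},\ldots,C_{n_k})$.

\begin{cor}\label{cor:asymmetric}
For every $k$ there is a constant $D$ such that
\[
r(C_{n_1},\ldots,C_{n_k})\le r^*(n_1,\ldots,n_k)+D
\]
whenever each $n_\ell$ is either even and at least $4$, or odd and at least $D$.
\end{cor}

In \cite{fl,letzter} the lengths must all have the same order of magnitude, whereas here they are unrelated. Short odd cycles do have to be excluded. Blowing up the $2$-colouring of $K_5$ with no monochromatic triangle gives $r(C_3,C_3,C_n)\ge5n-4$. On the other hand $r^*(3,3,n)\le4n-3$, because a union of two bipartite graphs is $4$-colourable.

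\subsection{Varying the ground graph}

Let $F$ be a graph on $[s]$, possibly with loops. The \emph{blow-up} $F(N_1,\ldots,N_s)$ has disjoint \emph{parts} $V_1,\ldots,V_s$ with $|V_i|=\lceil N_i\rceil$, and distinct vertices $u\in V_i$ and $v\in V_j$ are adjacent exactly when $ij\in E(F)$. Fix $0\le k_0\le k$. We say that a $k$-colouring \emph{has an $(n_1,\ldots,n_k)$-matching} if for some $\ell$ it has an $\ell$-coloured connected $2$-matching of order at least $n_\ell$, whose component is non-bipartite if $\ell>k_0$. In these terms, the main theorem of \cite{letzter} is as follows.

\begin{thm}[Letzter \cite{letzter}]\label{thm:letzter}
Let $\alpha_1,\ldots,\alpha_k,\beta_1,\ldots,\beta_s>0$. Suppose that for all $\eps>0$ and all large $n$, every $k$-colouring of $F((\beta_1+\eps)n,\ldots,(\beta_s+\eps)n)$ has an $(\alpha_1n,\ldots,\alpha_kn)$-matching. Then for each $\eps>0$ there is $T$ such that, for large $n$, every $k$-colouring of this graph has a colour $\ell$ that contains $C_t$ for all even $t\in[T,\alpha_\ell n]$ and, if $\ell>k_0$, for all integers $t\in[T,\alpha_\ell n]$.
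\end{thm}

Our main result has no asymptotic parameters.

\begin{thm}\label{thm:main}
For all $k$ and $s$ there is a constant $D$ such that the following holds for every graph $F$ on $[s]$, every $k_0\le k$, and all $N_1,\ldots,N_s,n_1,\ldots,n_k>0$.

Suppose that every $k$-colouring of $F(N_1,\ldots,N_s)$ has an $(n_1,\ldots,n_k)$-matching. Then every $k$-colouring of $F(N_1+D,\ldots,N_s+D)$ has a colour $\ell$ that contains $C_t$ for all even $t\in[4,n_\ell]$ and, if $\ell>k_0$, for all integers $t\in[D,n_\ell]$.
\end{thm}

Theorem~\ref{thm:letzter} and Corollaries~\ref{cor:symmetric} and~\ref{cor:asymmetric} follow immediately. We also get a constant error term from an asymptotic hypothesis.

\begin{cor}\label{cor:self}
For all $k$ and $s$ there is a constant $D$ such that the following holds under the hypothesis of Theorem~\ref{thm:letzter}. For every integer $n\ge1$, every $k$-colouring of $F(\beta_1n+D,\ldots,\beta_sn+D)$ satisfies the conclusion of Theorem~\ref{thm:main} with $n_\ell=\alpha_\ell n$.
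\end{cor}

\subsection{Overview of the proof}

Given a colouring, we delete a bounded number of vertices and recolour the rest, so that every new monochromatic connected $2$-matching is accounted for by cycles in the old colouring. This is Theorem~\ref{thm:structure}.

In place of a regular partition we use a probability measure $p$ on the vertices. We show that a fractional matching whose edge weights are bounded by a constant times the $p$-masses of their ends can be converted into cycles with only a constant loss. By linear programming duality, each colour then has vertex weights whose total on each component is controlled by its cycles, and which cover all edges except for a set of small $p\times p$-measure.

The exceptional edges could still contain a large matching, on a set of vertices that $p$ hardly sees. To prevent this we choose $p$ by a fixed point theorem, so that it is concentrated on precisely such matchings. Letzter's argument for almost complete graphs, combined with a monotonicity property of the weights, then shows that these matchings cannot all be large.

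\subsection{Background}

Exact results are known in several special cases beyond those mentioned above; see \cite{ferguson} for three cycles of mixed parity and \cite{bkll} for two colours in multipartite graphs. To our knowledge, $o(n)$ was the best error term known in general. Keevash and Michaeli \cite{km} proved a robust Ramsey theorem for matchings with no connectivity requirement. Liu, Turevskii, Wang and Yan \cite{ltwy} used dual weights on a regular partition to reduce Ramsey problems for tilings to finitely many linear programmes, with an error of $o(n)$.

We borrow several ideas. Deleting a maximal matching of uncovered edges, and separating components by a random bipartition, come from \cite{letzter}, which builds on \cite{bls3}. The proof of Lemma~\ref{lem:paths} is a weighted and directed variant of the simultaneous P\'osa rotations \cite{posa} of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{rotations}; in particular, the device of freezing one end is theirs. Lemma~\ref{lem:robust} is a version of a standard decomposition of dense graphs (see \cite{bfkm}). Shortening a cycle in bounded steps is in the spirit of Gould, Haxell and Scott \cite{ghs}.

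\subsection{Structure of the paper}

In Section~\ref{sec:structure} we state Theorem~\ref{thm:structure} and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:self}. Section~\ref{sec:prelims} contains preliminaries. We convert fractional matchings into cycles in Section~\ref{sec:cycles}, and prove Theorem~\ref{thm:structure} in Section~\ref{sec:proof}. In Section~\ref{sec:lp} we prove Corollary~\ref{cor:rational} and give two applications.

\section{From arbitrary colourings to blow-ups}\label{sec:structure}

For a function $f$ on vertices we write $f_v$ or $f(v)$ for its values, and $f(X)=\sum_{v\in X}f_v$. A \emph{cover} of a graph is a function $w$ from its vertices to $[0,1]$ with $w_u+w_v\ge1$ for every edge $uv$. Summing over edges shows that a $2$-matching or a cycle inside a set $U$ has at most $2w(U)$ vertices.

\begin{thm}\label{thm:structure}
For all $k,s\ge1$ and $\eps>0$ there is a constant $D$ with the following property. Let $G$ be a $k$-coloured blow-up of a graph on $[s]$, with $N$ vertices, and let $G_\ell$ be its spanning subgraph of colour $\ell$. Then there are a set $Z$ of at most $D$ vertices and, for each $\ell\in[k]$, a graph $G'_\ell$ on $V(G)\setminus Z$ with a cover $w_\ell$ taking values in $\{0,\frac12,1\}$, such that the following hold.
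\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} Every edge of $G-Z$ lies in some $G'_\ell$.
\item\label{T2} For every component $U$ of $G'_\ell$, the graph $G_\ell$ contains $C_t$ for all even $t\in[4,2w_\ell(U)]$ and, if $U$ is non-bipartite, for all integers $t\in[D,2w_\ell(U)]$.
\item\label{T3} The set $V(G)\setminus Z$ has a partition into at most $D$ classes, each of size at least $3$ and contained in a part of $G$, such that every $G'_\ell$ is a blow-up whose parts are these classes, and every $w_\ell$ is constant on each class.
\item\label{T4} At most $\eps N^2$ edges of $G-Z$ have some colour $\ell$ but do not lie in $G'_\ell$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be an integer as in Theorem~\ref{thm:structure} with $\eps=1$, and apply that theorem to a $k$-colouring $G$ of $F(N_1+D,\ldots,N_s+D)$. The graph $G-Z$ contains a copy of $F(N_1,\ldots,N_s)$. By \ref{T1}, we may recolour this copy so that its $\ell$-coloured edges lie in $G'_\ell$. The new colouring has an $(n_1,\ldots,n_k)$-matching. Hence some $G'_\ell$ has a component $U$ with $2w_\ell(U)\ge n_\ell$, which is non-bipartite if $\ell>k_0$. Now apply \ref{T2}.
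\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:self}]
Let $D$ be one more than the constant of Theorem~\ref{thm:structure} with $\eps=1$, and apply that theorem to a colouring for which the conclusion fails. The $i$th part keeps at least $\beta_in+1$ vertices outside $Z$. By \ref{T2}, we have $2w_\ell(U)<\alpha_\ell n$ for every component $U$ of $G'_\ell$ such that $\ell\le k_0$ or $U$ is non-bipartite.

Enlarge every class in \ref{T3} by an integer factor $j$. As the classes have at least three vertices, each component with an edge in the enlarged $G'_\ell$ comes from a component of $G'_\ell$, has $j$ times its weight, and is bipartite if that component is. By \ref{T1}, we obtain a $k$-colouring of $F((\beta_1+\frac1n)jn,\ldots,(\beta_s+\frac1n)jn)$ with no $(\alpha_1jn,\ldots,\alpha_kjn)$-matching. For large $j$ this contradicts the hypothesis with $\eps=1/n$.
\end{proof}

\subsection{Stability}

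By \ref{T4}, the recolouring of $G-Z$ can be chosen to change at most $\eps N^2$ edges. So a colouring that avoids the cycles of Theorem~\ref{thm:main} is close to one that has no $(n_1,\ldots,n_k)$-matching and only a constant number of vertices fewer. As in \cite{letzter}, this transfers stability results from matchings to cycles.

\section{Preliminaries}\label{sec:prelims}

We write $a\ll b$ if $a$ is sufficiently small in terms of $b$; all such dependencies are computable. We put $z^+=\max\{z,0\}$. A \emph{measure} is a non-negative function $\mu$ on vertices, and $\mu(X)$ is the \emph{mass} of $X$.

\subsection{Fractional matchings with capacities}

A \emph{fractional matching} in a graph $H$ is a function $x\ge0$ on the edges such that $x(v):=\sum_ux_{uv}\le1$ for every vertex $v$. We call $v$ \emph{saturated} if $x(v)=1$. Given \emph{capacities} $c\ge0$ on the edges, define for $w\in[0,1]^{V(H)}$
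\[
\cost_c(w)=w(V(H))+\sum_{uv\in E(H)}c_{uv}(1-w_u-w_v)^+,
\]
and call $w$ \emph{$c$-optimal} if it minimises this quantity. By linear programming duality, the minimum equals the largest total weight of a fractional matching $x\le c$. Fix such an $x$. By complementary slackness, $w$ is $c$-optimal if and only if
\begin{enumerate}[label=\rm(O\arabic*)]
\item\label{O1} every $v$ with $w_v>0$ is saturated;
\item\label{O2} $w_u+w_v\le1$ whenever $x_{uv}>0$;
\item\label{O3} $x_{uv}=c_{uv}$ for every edge $uv$ with $w_u+w_v<1$.
\end{enumerate}

For $\theta\in(0,\frac12)$, the \emph{rounding} $w^\theta$ takes the value $0$ where $w_v<\theta$, the value $1$ where $w_v>1-\theta$, and the value $\frac12$ elsewhere. Rounding is monotone and commutes with $z\mapsto1-z$, so it preserves each of the inequalities $w_u+w_v\le1$ and $w_u+w_v\ge1$. It also preserves zeros. Hence \ref{O1}--\ref{O3} give the following.

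\begin{lem}\label{lem:round}
If $w$ is $c$-optimal, then so is $w^\theta$.
\end{lem}

\subsection{Cores and robust graphs}

Given a probability measure $p$ on $V(H)$, let
\[
h(v)=\max_{S\ni v}\,\min_{u\in S}\,p(N(u)\cap S),
\]
which is a continuous function of $p$. The \emph{$\beta$-core} $\{v:h(v)>\beta\}$ is the largest set $S$ in which every vertex $u$ satisfies $p(N(u)\cap S)>\beta$. It is obtained by repeatedly deleting vertices whose remaining neighbourhood has mass at most $\beta$. Therefore
\begin{equation}\label{eq:core}
\textstyle\sum p_up_v\le\beta,\quad\text{the sum being over the edges $uv$ not contained in the $\beta$-core.}
\end{equation}

The \emph{cells} of a graph without isolated vertices are its non-bipartite components and the two sides of each bipartite component. The \emph{partner} of a cell is the cell itself in the first case, and the opposite side in the second. Two vertices are joined by a walk of odd length exactly when they lie in partner cells.

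A graph is \emph{$\kappa$-robust} if deleting at most $\kappa$ vertices from any component leaves a non-empty connected graph, which is non-bipartite if the component was.

\begin{lem}\label{lem:robust}
Let $0<\gamma\le1$, and let $p$ be a measure on $V(H)$ of total mass at most $1$, with $p(N(v))\ge\gamma$ and $p_v\le\gamma^2/(8\kappa)$ for all $v$. Then there is a set $Z$ of at most $2\kappa/\gamma$ vertices such that $H-Z$ is $\kappa$-robust. Moreover, if $Z$ is any set of at most $3\kappa/\gamma$ vertices, then all neighbourhoods in $H-Z$ have mass at least $\gamma/2$, and $H-Z$ has at most $2/\gamma$ cells.
\end{lem}

\begin{proof}
If $|Z|\le3\kappa/\gamma$ then $p(Z)\le\gamma/2$. Every cell of $H-Z$ contains a neighbourhood, so the second statement follows. For the first, start with $Z=\emptyset$. While $H-Z$ is not $\kappa$-robust, add to $Z$ a set of at most $\kappa$ vertices that witnesses this. As long as $|Z|\le3\kappa/\gamma$, no component disappears and no isolated vertex appears. So each step either disconnects a component or makes it bipartite, and in both cases the number of cells increases. The process thus stops within $2/\gamma$ steps.
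\end{proof}

\section{From fractional matchings to cycles}\label{sec:cycles}

A fractional matching $x$ in a graph $H$ is \emph{$\mu$-spread} if $x_{uv}\le\min\{\mu_u,\mu_v\}$ for all edges $uv$. We write $H_x$ for the subgraph formed by the edges with $x_{uv}>0$, and $W$ for the set of saturated vertices. In this section $V=V(H)$, and paths may consist of a single vertex.

\subsection{Covering by few paths}

\begin{lem}\label{lem:paths}
If $x$ is $\mu$-spread and $\mu(V)\le m$, then $W$ can be covered by at most $10m$ vertex-disjoint paths in $H_x$.
\end{lem}

\begin{proof}
Define a symmetric doubly stochastic matrix $y$ by $y_{uv}=x_{uv}$ for $u\ne v$ (zero on non-edges) and $y_{vv}=1-x(v)$. An \emph{arc} is an ordered pair $(u,v)$ with $y_{uv}>0$, so there are no loops at vertices of $W$. We write $y(X,X')$ for the total weight of the arcs from $X$ to $X'$, and $x(X,v)$ for the total weight of the arcs from $X$ to $v$ other than the loop.

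A \emph{system} is a set of arcs with all in-degrees and out-degrees at most one, in which every directed cycle other than a loop has mass at least $1/4$. A system splits $V$ into loops, at most $4m$ other cycles, and directed paths. The last vertex of each path is an \emph{end}. All systems with the maximum number of arcs have the same number $d$ of ends. Since we can discard the loops and open the other cycles, it suffices to show that $d\le6m$.

A \emph{state} is a pair $(\Phi,A)$, where $\Phi$ is a maximum system and $A$ is a set of its ends, called \emph{active}. A \emph{move} replaces an arc $(u^-,u)$ of $\Phi$ by an arc $(v,u)$ with $v\in A$, provided that the result is a system. The vertex $u^-$ then becomes active in place of $v$. Let $R(\Phi,A)$ be the set of vertices that are active in some state reachable from $(\Phi,A)$ by zero or more moves.

Choose $(\Phi,A)$ to maximise $|A|-4\mu(R(\Phi,A))$, and write $R=R(\Phi,A)$. From now on, `reachable' means reachable from this state. Comparing with a state in which all ends are active gives $|A|\ge d-4m$. It remains to prove that $|A|\le2m$.

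Let $B$ be the set of heads of those arcs of $\Phi$ whose tails lie in $R$. Call the other arcs of $\Phi$ \emph{fixed}. A move only exchanges one tail in $R$ for another. So every reachable state consists of the fixed arcs together with arcs from $R$ whose set of heads is $B$. An inactive end never becomes active, so $|B|=|R|-|A|$. As $y$ is doubly stochastic,
\begin{equation}\label{eq:count}
|A|=y(R,\comp B)-y(\comp R,B).
\end{equation}
Call an arc from $R$ to $\comp B$ \emph{blocked}. For each $v\in R$ fix a reachable state $(\Phi_v,A_v)$ with $v\in A_v$, and let $P_v$ be the path of $\Phi_v$ that ends at $v$.

\begin{claim}\label{claim:blocked}
Let $(v,u)$ be a blocked arc.
\begin{enumerate}[label=\rm(\alph*)]
\item We have $u\ne v$. In every reachable state in which $v$ is active, $u$ lies on the path ending at $v$, and the subpath from $u$ to $v$ has mass less than $1/4$.
\item If $z$ comes strictly after $u$ on $P_v$, then $x(R,z)\le1/4$.
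\end{enumerate}
\end{claim}

\begin{proof}
If (a) fails in some state, then adding $(v,u)$ and deleting the arc entering $u$, if there is one, gives a system. If there is no such arc, this contradicts maximality. Otherwise it is a move, and so $u\in B$, again a contradiction.

For (b), let $R'=R(\Phi_v,A_v\setminus\{v\})$. Then $R'\subseteq R\setminus\{v\}$, and $\mu(R\setminus R')\le1/4$ by the choice of $(\Phi,A)$. Suppose that $x(R,z)>1/4$. Since $x$ is $\mu$-spread, there is an arc $(v',z)$ with $v'\in R'$. Starting from $(\Phi_v,A_v)$, make moves that do not use $v$ until $v'$ is active, but stop early if a move removes an arc of the subpath of $P_v$ from $u$ to $v$. If we did not stop early, make one more move, using $(v',z)$. This creates no cycle, because $z$ lies on a path that ends at $v\ne v'$. In either case the last move removed the first arc to be lost from this subpath. Now $v$ is active, but $u$ lies on a path with a different end, contradicting (a).
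\end{proof}

For $v\in R$, let $T_v$ be the maximal path of fixed arcs that ends at $v$, and let $b_v$ be its first vertex. No fixed arc leaves $R$, so $v$ is the only vertex of $R$ in $T_v$, and the paths $T_v$ are pairwise disjoint. Call $v\in R\setminus B$ \emph{paid} if $b_v\in B$ and $x(R,b_v)\le1/4$. In this case $b_v\ne v$, so $b_v\in B\setminus R$ and $y(\comp R,\{b_v\})\ge3/4$. Writing $f$ for the number of paid vertices, we get
\begin{equation}\label{eq:paid}
y(\comp R,B)\ge y(\comp R,B\cap R)+\tfrac34f.
\end{equation}
Note that if $b_v$ is not the first vertex of its path in some reachable state, then $b_v\in B$, by the maximality of $T_v$. We now split the blocked arcs $(v,u)$ into four kinds.

\begin{enumerate}
\item \emph{$v\notin B$ and $u\in T_v$.} Each $u$ is the head of at most one such arc, so their total weight is at most $\mu(V)\le m$.

\item \emph{$v\notin B$ and $u\notin T_v$.} Here $b_v$ comes after $u$ on $P_v$, so $v$ is paid, by Claim~\ref{claim:blocked}(b). By Claim~\ref{claim:blocked}(a), the blocked arcs leaving $v$ have total weight at most $1/4$. These arcs therefore contribute at most $f/4$.

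\item \emph{$v\in B$ and $u\notin R$.} By the symmetry of $y$, these contribute at most $y(\comp R,B\cap R)$.

\item \emph{$v\in B$ and $u\in R$.} For each $v$, set aside the arc of this kind whose head is earliest on $P_v$. The arcs set aside have total weight at most $\mu(V)\le m$. For any other such arc $(v,u)$, there is a blocked arc $(v,u')$ with $u'\in R$ before $u$ on $P_v$. As $u'\notin T_u$, both $b_u$ and $u$ come after $u'$. By Claim~\ref{claim:blocked}(b), $u$ is paid and $x(R,u)\le1/4$. So the remaining arcs contribute at most $f/4$.
\end{enumerate}
Altogether, $y(R,\comp B)\le2m+y(\comp R,B\cap R)+f/2$. With \eqref{eq:count} and \eqref{eq:paid}, this gives $|A|\le2m$.
\end{proof}

Next we move the endpoints of the paths out of a prescribed set of small mass.

\begin{lem}\label{lem:ends}
Let $x$ be $\mu$-spread with $\mu(V)\le m$, and suppose that every edge of $H_x$ meets $W$. If $X\subseteq V$ and $\mu(X)<1/8$, then $W$ can be covered by at most $10m$ vertex-disjoint paths in $H_x$ with no endpoint in $X$.
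\end{lem}

\begin{proof}
Call a collection of disjoint paths in $H_x$ \emph{minimum} if it covers $W$ with as few paths as possible. By Lemma~\ref{lem:paths} it has at most $10m$ paths. We count a one-vertex path as having two endpoints. Choose a minimum collection with the fewest endpoints in $X$. Suppose that one endpoint lies in $X$, and let $E$ be the multiset of the other endpoints.

Let $R$ be the set of $v\in W$ such that some minimum collection has endpoints $E+v$. Then $R\subseteq X$. If a minimum collection has endpoints $E+z$ with $z\notin W$, then $z$ is not a path on its own, and deleting $z$ shows that its neighbour on the path lies in $R$. In particular, $R\ne\emptyset$.

Fix $v\in R$ and a corresponding collection. Every uncovered $H_x$-neighbour of $v$ lies in $X$, as otherwise we could extend the path to it. The edges from $v$ to these neighbours thus have total weight less than $1/2$. Since $v$ is saturated, it has at least $1/(2\mu_v)$ covered neighbours in $H_x$.

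Let $u$ be one of them. By minimality, $u$ is not an endpoint of another path. Let $u'$ be a neighbour of $u$ on its path, chosen towards $v$ if $u$ and $v$ lie on the same path. Replacing $uu'$ by $uv$ gives a minimum collection with endpoints $E+u'$. Hence $R$ contains a vertex at distance one or two from $u$ along the original path. Each vertex of $R$ arises from at most four vertices $u$, so $|R|\ge1/(8\mu_v)$.

Thus $\mu_v\ge1/(8|R|)$ for every $v\in R$. It follows that $\mu(X)\ge\mu(R)\ge1/8$, a contradiction.
\end{proof}

\subsection{Cycles of all lengths}

\begin{prop}\label{prop:cycles}
Let $\xi\ll1/\kappa\ll1/m$, where $\kappa$ and $m$ are positive integers. Let $H$ be a connected $\kappa$-robust graph, and let $\mu$ be a measure with $\mu(V)\le m$, such that $\mu(N(v))\ge1$ and $\mu_v\le\xi$ for all $v$. Let $c$ be capacities with $2c_{uv}\le\min\{\mu_u,\mu_v\}$, and suppose that $\cost_c(w)$ exceeds the minimum cost by at most $\delta$. Put $\Lambda=2w(V)-4\delta-\kappa$.

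Then $H$ contains $C_t$ for all even $t\in[4,\Lambda]$ and, if $H$ is non-bipartite, for all integers $t\in[\kappa,\Lambda]$.
\end{prop}

\begin{proof}
We begin with two consequences of the assumptions. Note that $1\le\mu(V)\le m$.

First, $H$ contains $K_{\kappa,\kappa}$. Indeed, choose $\kappa$ vertices independently with distribution $\mu/\mu(V)$. The expected mass of their common neighbourhood is at least $m^{-\kappa}$, and they fail to be distinct with probability at most $\kappa^2\xi$. So some $\kappa$ distinct vertices have a common neighbourhood of mass at least $m^{-\kappa}-m\kappa^2\xi\ge\kappa\xi$, which has at least $\kappa$ vertices. This gives all even cycles of length at most $\kappa$. From now on we fix $t\in[\kappa,\Lambda]$, which is even if $H$ is bipartite.

Second, if $|Y|\le\kappa/2$, then any two vertices $u,v$ of $H-Y$ are joined in $H-Y$ by a path with at most $24m$ vertices. If $H$ is non-bipartite, there are such paths of both parities. To see this, observe that after deleting any $\kappa$ or fewer vertices the graph is connected and all neighbourhoods have mass at least $1/2$. Every third vertex of a shortest path has its own disjoint neighbourhood, so shortest paths have at most $6m$ vertices. In the non-bipartite case, breadth-first search therefore gives an odd cycle $O$ in $H-Y-\{u,v\}$ with at most $12m$ vertices. Take a shortest path from $u$ to $O$ avoiding $Y\cup\{v\}$, and then a shortest path from $v$ to $O$ avoiding $Y$ and the first path. The two ways around $O$ give the two parities.

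\medskip\noindent\textbf{Reserving a bounded set.}
Choose $r$ vertices independently with distribution $\mu/\mu(V)$, where $1/\kappa\ll1/r\ll1/m$. Each lies in a given neighbourhood with probability at least $1/m$. So a given vertex has fewer than $20m$ distinct neighbours among them with probability less than $1/(8m)$. Hence there is a set $\Pi$ of at most $r$ vertices such that the set $X$ of vertices with fewer than $20m$ neighbours in $\Pi$ has mass less than $1/8$.

Let $q=40m$, let $J$ be a copy of $K_{q,q}$ disjoint from $\Pi$, and let $ab$ be an edge of $J$. For each pair of vertices in $\Pi\cup\{a,b\}$, greedily choose a \emph{link}, that is, a path between them with at most $24m$ vertices. If $H$ is non-bipartite, choose one link of each parity. The interiors of the links avoid $\Pi\cup V(J)$, and are disjoint for different pairs. Let $Y$ consist of $\Pi$, $V(J)$ and the vertices of the links. Its size is bounded in terms of $m$ and $r$, so $|Y|\ll\kappa$.

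\medskip\noindent\textbf{Finding a long path.}
Let $V'=V\setminus Y$, and let $w^*$ be $2c$-optimal in $H-Y$. Write $\pi(w)=\sum c_{uv}(1-w_u-w_v)^+$, the sum being over the edges of $H-Y$. By the optimality of $w^*$,
\[
w^*(V')+2\pi(w^*)\le w(V')+2\pi(w).
\]
Comparing $w$ with the function that equals $w^*$ on $V'$ and $1$ on $Y$ gives
\[
w(V')+\pi(w)\le w^*(V')+\pi(w^*)+|Y|+\delta.
\]
Adding twice the second inequality to the first, we get $w(V')\le w^*(V')+2|Y|+2\delta$. Hence $w(V)\le w^*(V')+3|Y|+2\delta$.

Let $x\le2c$ be a fractional matching in $H-Y$ that satisfies \ref{O1} and \ref{O2} with $w^*$. It is $\mu$-spread. Setting $x$ to zero on the edges with no saturated end changes neither $W$ nor these two properties, so we may assume that every edge of $H_x$ meets $W$. By Lemma~\ref{lem:ends}, $W$ is covered by at most $10m$ disjoint paths in $H_x$ with no endpoint in $X$.

By \ref{O2}, each of these paths $Q$ has at least $2w^*(V(Q))-1$ vertices. By \ref{O1}, their total number of vertices is thus at least
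\[
2w^*(V')-10m\ge2w(V)-4\delta-6|Y|-10m\ge\Lambda.
\]
Attach the endpoints to distinct neighbours in $\Pi$, and use links to join the resulting paths into a single path $P$ from $a$ to $b$. Then $e(P)\ge t$. We can arrange that $t-e(P)$ is odd: this is automatic if $H$ is bipartite, and otherwise we choose the parity of the first link.

Call a path from $a$ to $b$ \emph{admissible} if it has no other vertex in $J$ and all but at most $2|Y|$ of its edges lie in $H_x$. The path $P$ is admissible.

\begin{claim}\label{claim:shorten}
For every admissible path with at least $\kappa$ edges, there is an admissible path that is shorter by an even number between $2$ and $2q$.
\end{claim}

\begin{proof}
Suppose that $v_1\ldots v_n$ is a counterexample. Split it into consecutive segments of $q$ vertices, the last of which may be shorter. There are at most $2n/q$ segments. At least $n/q-1-2|Y|\ge n/(2q)$ of them have $q$ vertices and all their edges in $H_x$. So one such segment $I$ has mass at most $2mq/n$. It contains at least $q/2$ saturated vertices, whence $\sum_{v\in I}x(v)\ge20m$. We bound this sum from above. Below, congruences are modulo $2$.

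A vertex $z$ outside the path has at most four $H_x$-neighbours in $I$. Otherwise it has two, $v_i$ and $v_{i'}$, with $i\equiv i'$ and $i'\ge i+4$, and we could replace the subpath between them by $v_izv_{i'}$. The edges from $I$ to vertices outside the path therefore contribute at most $4m$.

Now consider two segments $I_1$ and $I_2$, with $I_1$ earlier. There are no edges $v_iv_j$ and $v_{i'}v_{j'}$ of $H_x$ with $v_i,v_{i'}\in I_1$ and $v_j,v_{j'}\in I_2$ such that $i<i'$, $j<j'$, $i\equiv i'$ and $j\equiv j'$. Indeed, the path
\[
v_1\ldots v_i\,v_jv_{j-1}\ldots v_{i'}\,v_{j'}\ldots v_n
\]
would be admissible, and shorter by $(i'-i-1)+(j'-j-1)$. For each vertex of $I_1$ and each parity, mark its $H_x$-edge to $I_2$ whose other end has the smallest index of that parity, if there is one. Each vertex of $I_2$ is then in at most two unmarked $H_x$-edges from $I_1$. For if $v_iv_{j'}$ and $v_{i'}v_{j'}$ are unmarked, with $i<i'$ and $i\equiv i'$, then a marked edge at $v_i$ forms a forbidden pair with $v_{i'}v_{j'}$. So the edges between $I_1$ and $I_2$ have total weight at most $2\mu(I_1)+2\mu(I_2)$. The edges from $I$ to the other segments thus contribute at most $2(2n/q)\mu(I)+2m\le10m$.

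Finally, the edges inside $I$ contribute at most $q^2\xi\le m$. The total is at most $15m$, a contradiction.
\end{proof}

Apply Claim~\ref{claim:shorten} repeatedly to $P$, until it first has fewer than $t$ edges. At this point $t-e(P)$ is odd and at most $2q-1$. The graph $J$ contains a path of this length from $a$ to $b$, which completes $P$ to a copy of $C_t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:proof}

Choose integers $D,M,\kappa_0,\kappa$ and $1/\gamma$ with
\[
1/D\ll1/M\ll1/\kappa_0\ll1/\kappa\ll\gamma\ll1/k,\,1/s,\,\eps.
\]
Let $G$ be a blow-up of $F$ with parts $V_1,\ldots,V_s$, and write $V=V(G)$. We may assume that $N\ge M$, as otherwise we take $Z=V$.

\subsection{Choosing the measure}

A \emph{template} $\sigma$ consists of a set $S_\ell\subseteq V$ and a function $\omega_\ell:V\to\{0,\frac12,1\}$ for each $\ell\in[k]$. For each template, fix a smallest set $Z_\ell\subseteq S_\ell$ such that $H_\ell:=G_\ell[S_\ell\setminus Z_\ell]$ is $\kappa$-robust. Such a set exists because the empty graph is $\kappa$-robust.

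A pair of distinct vertices $u,v$ is \emph{$\ell$-covered} if $H_\ell$ has a walk of odd length from $u$ to $v$, and $\omega_\ell(u)+\omega_\ell(v)\ge1$. A \emph{defect} is an edge of $G$ that is disjoint from $Z_1\cup\ldots\cup Z_k$ and is not $\ell$-covered for any $\ell$. The template is \emph{bad} if there is a matching of $M$ defects. In that case we fix one such matching, and let $p_\sigma$ be the uniform probability measure on its $2M$ vertices. If $\sigma$ is not bad, let $p_\sigma$ be the uniform probability measure $\upsilon$ on $V$.

Let $\mathcal P$ be the compact convex set of probability measures $p$ on $V$ with $p_v\le1/M$ for all $v$. For $p\in\mathcal P$, let $h_\ell$ be the function $h$ of Section~\ref{sec:prelims} for the graph $G_\ell$, and let $S_\ell(\beta)$ be the $\beta$-core of $G_\ell$. Define capacities on $G_\ell$ by
\[
c^\ell_{uv}=\min\big\{p_u/\gamma,\ p_v/\gamma,\ (h_\ell(u)-2\gamma)^+,\ (h_\ell(v)-2\gamma)^+\big\}.
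\]
These depend continuously on $p$. They vanish unless $u,v\in S_\ell(2\gamma)$, and equal $\min\{p_u,p_v\}/\gamma$ if $u,v\in S_\ell(3\gamma)$.

Given $p\in\mathcal P$, a tuple $\mathbf w=(w^1,\ldots,w^k)$ of functions from $V$ to $[0,1]$, and $\theta\in(0,\frac12)^k$, let $\sigma(\theta)$ be the template with
\[
S_\ell=S_\ell\big((1+2\theta_\ell)\gamma\big)\qquad\text{and}\qquad\omega_\ell=(w^\ell)^{\theta_\ell}.
\]
Note that $S_\ell(2\gamma)\subseteq S_\ell\subseteq S_\ell(\gamma)$. By Lemma~\ref{lem:robust}, applied to $G_\ell[S_\ell]$, we have $|Z_\ell|\le2\kappa/\gamma$, all neighbourhoods in $H_\ell$ have mass at least $\gamma/2$, and $H_\ell$ has at most $2/\gamma$ cells.

With $\theta$ uniformly random, define
\[
\Psi(p,\mathbf w)=\tfrac12\upsilon+\tfrac12\,\mathbb E\big[p_{\sigma(\theta)}\big]\in\mathcal P.
\]
Fix $(p,\mathbf w)$. For every $\theta$ outside a finite union of hyperplanes, the template $\sigma(\theta)$ is unchanged by small perturbations of $(p,\mathbf w)$. So $\Psi$ is continuous, by dominated convergence.

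Kakutani's theorem \cite{kakutani} states that a set-valued map from a non-empty compact convex subset of Euclidean space to itself has a fixed point, provided that it has a closed graph and non-empty convex values. Apply it to the map
\[
(p,\mathbf w)\longmapsto\{\Psi(p,\mathbf w)\}\times\prod_{\ell\in[k]}\{w:w\text{ is $c^\ell$-optimal in }G_\ell\}.
\]
The hypotheses hold because the cost is convex in $w$ and continuous in $(p,w)$. We obtain $p$ and $\mathbf w$, fixed from now on, such that $p=\Psi(p,\mathbf w)$ and each $w^\ell$ is $c^\ell$-optimal.

\subsection{Finding a template with few defects}

By Lemma~\ref{lem:robust}, we can delete at most $2\kappa_0/\gamma$ vertices from $S_\ell(3\gamma)$ to obtain a set $T_\ell$ such that $G_\ell[T_\ell]$ is $\kappa_0$-robust. Call an edge $uv$ of colour $\ell$ \emph{exceptional} if $\{u,v\}\not\subseteq T_\ell$ or $w^\ell_u+w^\ell_v<1$. This notion does not depend on $\theta$.

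\begin{claim}\label{claim:mass}
The sum of $p_up_v$ over all exceptional edges $uv$ is at most $5k\gamma$.
\end{claim}

\begin{proof}
Fix a colour $\ell$. By \eqref{eq:core}, the edges not contained in $S_\ell(3\gamma)$ contribute at most $3\gamma$. The edges meeting $S_\ell(3\gamma)\setminus T_\ell$ contribute at most $2\kappa_0/(\gamma M)\le\gamma$. Let $x$ be a fractional matching that satisfies \ref{O3} with $w^\ell$. Every other exceptional edge of colour $\ell$ has $x_{uv}=\min\{p_u,p_v\}/\gamma$, and so $p_up_v\le\gamma(p_u+p_v)x_{uv}$. These edges contribute at most $\gamma\sum_vp_vx(v)\le\gamma$.
\end{proof}

\begin{claim}\label{claim:good}
For some $\theta$, the template $\sigma(\theta)$ is not bad.
\end{claim}

\begin{proof}
Suppose otherwise. Choose $\theta$ uniformly at random, then a uniformly random edge of the matching fixed for $\sigma(\theta)$, and then a random ordering $(u,v)$ of its ends. Both $u$ and $v$ have distribution $\mathbb E[p_{\sigma(\theta)}]$, which is at most $2p$ pointwise. We will find two sets of non-negligible mass between which all edges are present and exceptional.

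For each $\ell$, at least one of the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{i} There is no walk of odd length from $u$ to $v$ in $G_\ell[T_\ell]$.
\item\label{ii} $w^\ell_u<\theta_\ell$ and $w^\ell_v\le1-\theta_\ell$.
\item\label{iii} $w^\ell_u\le1-\theta_\ell$ and $w^\ell_v<\theta_\ell$.
\end{enumerate}
Indeed, suppose that \ref{i} fails. Since $u,v\notin Z_\ell$ and $|Z_\ell|\le\kappa_0$, robustness gives a walk of odd length from $u$ to $v$ in $G_\ell[T_\ell\setminus Z_\ell]$, which is a subgraph of $H_\ell$. As $uv$ is a defect, $\omega_\ell(u)+\omega_\ell(v)<1$, and this means that \ref{ii} or \ref{iii} holds.

By averaging, we can choose $ij\in E(F)$, and assign one of \ref{i}--\ref{iii} to each colour as its \emph{type}, so that with probability at least $3^{-k}s^{-2}$ we have $u\in V_i$, $v\in V_j$, and all the assigned statements hold.

Let $\ell$ have type \ref{i}. Regard $V\setminus T_\ell$ as an additional cell of $G_\ell[T_\ell]$, with no partner. Select each cell independently with probability $1/2$. Let $X_\ell$ be the union of the selected cells, and let $Y_\ell$ be the union of the cells that do not have a selected partner. An edge of $G_\ell[T_\ell]$ joins partner cells, so every $\ell$-coloured edge from $X_\ell$ to $Y_\ell$ is exceptional. A pair $(u,v)$ satisfying \ref{i} lies in $X_\ell\times Y_\ell$ with probability at least $1/4$. We can therefore fix these sets, for all colours of type \ref{i}, so that the following event $\mathcal E$ has probability at least $\eta:=12^{-k}s^{-2}$:
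\begin{quote}
$u\in V_i$ and $v\in V_j$; the pair $(u,v)$ lies in $X_\ell\times Y_\ell$ for each $\ell$ of type \ref{i}; and the assigned statement holds for each $\ell$ of type \ref{ii} or \ref{iii}.
\end{quote}

Let $L=4k/\eta$, and divide $(0,\frac12)^k$ into a grid of $L^k$ equal boxes. Call a box $Q$ \emph{rich} if $\mathbb P(\mathcal E\text{ and }\theta\in Q)\ge\eta/(2L^k)$. As $\mathbb P(\theta\in Q)=L^{-k}$, there are at least $\eta L^k/2>kL^{k-1}$ rich boxes. Consider the direction whose $\ell$th coordinate is $1$ if $\ell$ has type \ref{ii}, and $-1$ otherwise. The boxes lie on at most $kL^{k-1}$ lines in this direction, so two rich boxes lie on the same line. We may name them $Q$ and $Q'$ so that all $\theta\in Q$ and $\theta'\in Q'$ satisfy $\theta_\ell\le\theta'_\ell$ for $\ell$ of type \ref{ii}, and $\theta_\ell\ge\theta'_\ell$ for $\ell$ of type \ref{iii}.

Let $X$ be the set of values that $u$ takes on outcomes in $\mathcal E$ with $\theta\in Q$. Let $Y$ be the set of values that $v$ takes on outcomes in $\mathcal E$ with $\theta\in Q'$. Then $p(X),p(Y)\ge\eta/(4L^k)$.

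Any distinct $u\in X$ and $v\in Y$ are adjacent in $G$, because $ij\in E(F)$. Let $\ell$ be the colour of $uv$. If $\ell$ has type \ref{i}, then $uv$ goes from $X_\ell$ to $Y_\ell$. If it has type \ref{ii}, then $w^\ell_u+w^\ell_v<\theta_\ell+1-\theta'_\ell\le1$ for some $\theta\in Q$ and $\theta'\in Q'$. If it has type \ref{iii}, then similarly $w^\ell_u+w^\ell_v<1-\theta_\ell+\theta'_\ell\le1$. In every case $uv$ is exceptional. By Claim~\ref{claim:mass},
\[
\frac{\eta^2}{16L^{2k}}\le p(X)p(Y)\le\sum_vp_v^2+10k\gamma\le\frac1M+10k\gamma.
\]
The left-hand side depends only on $k$ and $s$, so this contradicts the choice of $\gamma$ and $M$.
\end{proof}

\subsection{Completing the proof}

Fix a template $\sigma(\theta)$ that is not bad, and let $U$ be a component of some $H_\ell$. By Lemma~\ref{lem:round}, $\omega_\ell$ is $c^\ell$-optimal in $G_\ell$. Every edge of positive capacity that leaves $U$ ends in $Z_\ell$. Hence the cost of $\omega_\ell$ in $H_\ell[U]$ is within $|Z_\ell|$ of the minimum: otherwise, replacing $\omega_\ell$ by a minimiser on $U$ and by $1$ on $Z_\ell$ would lower its cost in $G_\ell$.

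Apply Proposition~\ref{prop:cycles} to $H_\ell[U]$, with
\[
\mu=2p/\gamma,\qquad m=2/\gamma,\qquad\xi=2/(\gamma M),\qquad\delta=2\kappa/\gamma.
\]
As $4\delta+\kappa\le M$, we find that
\begin{equation}\label{eq:final}
\begin{gathered}
\text{$G_\ell$ contains $C_t$ for all even $t\in[4,2\omega_\ell(U)-M]$ and,}\\
\text{if $U$ is non-bipartite, for all integers $t\in[\kappa,2\omega_\ell(U)-M]$.}
\end{gathered}
\end{equation}

We now define $Z$. Put into it the sets $Z_1,\ldots,Z_k$ and the vertices of a maximal matching of defects, which has fewer than $M$ edges. For each $\ell$ and each component $U$ of $H_\ell$, add $M$ vertices of $U$ on which $\omega_\ell$ is positive, or all such vertices if there are fewer. Partition the remaining vertices according to their part $V_i$ and, for each $\ell$, their value under $\omega_\ell$ and their cell in $H_\ell$, if any. This gives at most $s(6/\gamma+3)^k$ classes. Finally, add to $Z$ all classes with at most two vertices. Then $|Z|\le D$.

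Let $G'_\ell$ be the graph of $\ell$-covered pairs in $V\setminus Z$, and let $w_\ell$ be the restriction of $\omega_\ell$ to $V\setminus Z$, which is a cover of $G'_\ell$. No defect is disjoint from $Z$, so \ref{T1} holds. Whether a pair is $\ell$-covered depends only on the classes of its vertices, which gives \ref{T3}.

Property \ref{T2} is vacuous for a component with one vertex. Any other component $U'$ of $G'_\ell$ lies in a component $U$ of $H_\ell$, and is bipartite if $U$ is. By the choice of $Z$ we have $2w_\ell(U')\le(2\omega_\ell(U)-M)^+$, so \ref{T2} follows from \eqref{eq:final}.

Lastly, an $\ell$-coloured edge of $G-Z$ that is not exceptional lies in $H_\ell$. It is $\ell$-covered, since rounding preserves the inequality $w^\ell_u+w^\ell_v\ge1$. As $p_v\ge1/(2N)$ for all $v$, Claim~\ref{claim:mass} shows that there are at most $20k\gamma N^2\le\eps N^2$ exceptional edges. This proves \ref{T4}, and with it Theorem~\ref{thm:structure}. \qed

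\section{Linear programmes and applications}\label{sec:lp}

The following statement extends Corollary~\ref{cor:rational} to cycles of different lengths.

\begin{thm}\label{thm:lp}
For all $0\le k_0\le k$ there are a constant $D$ and a computable function $\rho$, which is a finite maximum of finite minima of rational linear forms, such that
\[
\big|r(C_{n_1},\ldots,C_{n_k})-\rho(n_1,\ldots,n_k)\big|\le D+1
\]
whenever $n_1,\ldots,n_{k_0}$ are even and at least $4$, and the other $n_\ell$ are odd and at least $D$.
\end{thm}

\begin{proof}
Let $D$ be the constant of Theorem~\ref{thm:structure} for $s=1$ and $\eps=1$. A \emph{pattern} $\Gamma$ is a $k$-coloured complete graph on at most $D$ vertices, with a coloured loop at each vertex, together with a $\{0,\frac12,1\}$-valued cover $w_\ell$ of each colour $\ell$. Here an $\ell$-coloured loop at $i$ requires $w_\ell(i)\ge\frac12$, and counts as an odd cycle. An $\ell$-coloured component $U$ with at least one edge or loop is \emph{relevant} if $\ell\le k_0$ or $U$ is non-bipartite. Let $\rho_\Gamma(n_1,\ldots,n_k)$ be the maximum of $\sum_i\lambda_i$ over $\lambda\ge0$, subject to
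\[
2\sum_{i\in U}w_\ell(i)\lambda_i\le n_\ell\qquad\text{for every $\ell$ and every relevant $\ell$-coloured component $U$.}
\]
The loops make this maximum finite. By duality, $\rho_\Gamma$ is the minimum of finitely many rational linear forms in $n_1,\ldots,n_k$. Let $\rho$ be the maximum of $\rho_\Gamma$ over the finitely many patterns.

Take $\Gamma$ and $\lambda$ attaining $\rho$, and replace each vertex $i$ by $(\lceil\lambda_i\rceil-1)^+$ vertices. This gives a colouring of a complete graph on at least $\rho-D$ vertices. The new sizes satisfy every constraint strictly, so there is no $\ell$-coloured $C_{n_\ell}$ for any $\ell$. Hence $r(C_{n_1},\ldots,C_{n_k})>\rho-D$.

Conversely, apply Theorem~\ref{thm:structure} to a colouring of $K_N$ with none of these cycles. By \ref{T1} and \ref{T3}, the classes form a pattern in which each edge or loop gets a colour $\ell$ such that $G'_\ell$ contains all the corresponding pairs. A relevant component of colour $\ell$ lies within a component of $G'_\ell$, which is non-bipartite if $\ell>k_0$. So by \ref{T2} the class sizes satisfy the constraints, and $N-D\le\rho$.
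\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Take $k_0=k$ and $\rho_k=\rho(1,\ldots,1)$. Since $\rho$ is homogeneous, the statement for even cycles follows from Theorem~\ref{thm:lp}. For paths, Corollary~\ref{cor:symmetric} gives, for $n\ge4$,
\[
r_k(C_{2\lfloor n/2\rfloor})-O_k(1)\le r_k(P_n)\le r_k(C_{2\lceil n/2\rceil}).\qedhere
\]
\end{proof}

Here are two further applications. Figaj and {\L}uczak \cite{fl} proved that for fixed $\alpha_1,\alpha_2,\alpha_3>0$,
\[
r(C_{2\lfloor\alpha_1n\rfloor},C_{2\lfloor\alpha_2n\rfloor},C_{2\lfloor\alpha_3n\rfloor})=\big(\alpha_1+\alpha_2+\alpha_3+\max\{\alpha_1,\alpha_2,\alpha_3\}+o(1)\big)n.
\]
By homogeneity this determines $\rho$ for $k=k_0=3$, and Theorem~\ref{thm:lp} yields the following.

\begin{cor}
For all even $n_1\ge n_2\ge n_3\ge4$ we have $r(C_{n_1},C_{n_2},C_{n_3})=n_1+\frac12(n_2+n_3)+O(1)$, where the implied constant is absolute.
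\end{cor}

Buci\'c, Letzter and Sudakov \cite{bls} proved that the least $N$ for which every $4$-colouring of $K_{N,N}$ has a monochromatic $C_{2n}$ is $(5+o(1))n$. It is also known to exceed $5(n-1)$; see \cite{bls}. Applying Corollary~\ref{cor:self} with $F$ a single edge gives the next result.

\begin{cor}
The $4$-colour bipartite Ramsey number of $C_{2n}$ is $5n+O(1)$.
\end{cor}

Our constants are large, and we have not tried to optimise them. We also do not determine the bounded term exactly. It would be interesting to know whether $r_k(C_n)-\rho_kn$ is eventually periodic as $n$ runs over the even integers.

\end{document}
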